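\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathcal R}
\newcommand{\dens}{\operatorname{dens}}

\title{The discrete sine process is finitarily Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2003 Lyons and Steif showed that every stationary determinantal process on the integers is isomorphic to a Bernoulli shift. Their argument does not give a coding that can be computed from finitely many symbols. We prove that the discrete sine process, at every density, is finitarily isomorphic to an i.i.d.~process. For a general Riemann integrable symbol we obtain the same conclusion after adjoining independent noise of arbitrarily small entropy. The proofs rest on an invertible sampling procedure, an absorption theorem that reduces the amount of noise, and a way to draw the remaining noise from the sine process itself.
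\end{abstract}

\maketitle

\section{Introduction}

Many stationary processes can be recoded into sequences of independent symbols, and it is natural to ask how much of the process must be read to produce one such symbol. In 1970 Ornstein \cite{Orn} classified i.i.d.~processes by their entropy. In 1979 Keane and Smorodinsky \cite{KS1} showed that the isomorphism can be taken \emph{finitary}: in both directions, each output symbol is almost surely determined by finitely many input symbols. This was extended to Markov chains \cite{KS2,Rud} and to finitely dependent processes \cite{Smo}. It does not follow from any soft principle. Van den Berg and Steif \cite{BS} found Bernoulli random fields that are not finitary factors of i.i.d.~fields, and Gabor \cite{Gab} constructed a finitary factor of an i.i.d.~process that is not finitarily isomorphic to one. Meyerovitch and Spinka \cite[Section 8]{MS} ask which natural conditions restore a finitary isomorphism.

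\vskip .2cm
One of the main families of Bernoulli processes with long-range dependence is that of the determinantal processes. For a measurable $f:\mathbb R/\Z\to[0,1]$ let $K_f(x,y)=\hat f(x-y)$. The \emph{determinantal process with symbol $f$} is the stationary $\{0,1\}$-valued process $X$, also viewed as a subset of $\Z$, with
\begin{equation}\label{q:det}
\PP(F\subseteq X)=\det\big(K_f(x,y)\big)_{x,y\in F}\qquad\text{for all finite }F\subseteq\Z .
\end{equation}
If $f$ is the indicator of an arc of length $\rho\in(0,1)$, the kernel may be replaced by
\[ \frac{\sin \pi\rho(x-y)}{\pi(x-y)},\]
and $X$ is the \emph{discrete sine process} of density $\rho$. It appears in random tilings and in random partitions \cite{BOO,LS}.

\vskip .2cm
Shirai and Takahashi \cite{ST} proved the Bernoulli property when $\sum_n|n||\hat f(n)|^2<\infty$, and Lyons and Steif \cite{LS} proved it for all $f$. It was extended to amenable groups in \cite{LT}, and invariant determinantal processes on any countable group were recently shown to be factors of i.i.d.~\cite{OAI}. These theorems concern measurable maps. Finitary isomorphisms are available when $f$ is a trigonometric polynomial, by \cite{Smo}, and for the renewal processes in the family, by \cite{Rud}. The sine process is far from both cases. It is number rigid \cite{Gho}, and the conditional probability of a site given all other sites has no version with a point of continuity \cite[Sections 7 and 9]{LS}. To our knowledge it has been open whether its isomorphism with a Bernoulli shift can be made finitary. In this article we show that it can.

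\begin{theorem}\label{t:sine}
For every $\rho\in(0,1)$ the discrete sine process of density $\rho$ is finitarily isomorphic to an i.i.d.~process on a finite alphabet.
\end{theorem}

For general symbols we need a little independent noise. We write $X\times B$ for a pair of independent processes.

\begin{theorem}\label{t:noise}
Let $X$ be a determinantal process with a Riemann integrable symbol. For every non-constant finite-valued i.i.d.~process $B$, the process $X\times B$ is finitarily isomorphic to an i.i.d.~process on a finite alphabet.
\end{theorem}

Two comments on Theorem~\ref{t:noise} are in order. Some regularity of the symbol is necessary, see Example~\ref{x:cantor}. Furthermore, we do not know whether $B$ can be omitted for every Riemann integrable symbol, since our way of removing it uses the product formula for the sine process.

\vskip .2cm
Both results are obtained from a statement in which an unlimited amount of noise is allowed. Let $U$ be the i.i.d.~process that is uniform on $[0,1]$. If $W$ is a finitary factor of $X$, we call the extension $X\to W$ \emph{free} if $X$ is finitarily isomorphic over $W$ to the product of $W$ and a finite-valued i.i.d.~process. We call it \emph{stably free} if $X\times U$ and $W\times U$ are finitarily isomorphic over $W$. Precise definitions follow in the next section.

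\begin{theorem}\label{t:main}
The following hold.
\begin{itemize}
\item[(i)] A determinantal process $X$ with a Riemann integrable symbol satisfies $X\times U\cong U$.
\item[(ii)] Let $X\to W$ be a stably free extension of finite-valued ergodic processes. Then $X\times B\to W$ is free for every non-constant finite-valued i.i.d.~process $B$.
\end{itemize}
\end{theorem}

Theorem~\ref{t:noise} follows at once by taking $W$ constant. For part (i) we observe $X$ in stages, on sets where the conditional kernel is uniformly invertible. Part (ii) is a back-and-forth argument based on the relative isomorphism theorem of \cite{MS}. To reach Theorem~\ref{t:sine} we use a local move of two particles whose odds depend continuously on the rest of the configuration. An infinite sequence of ever sparser families of such moves supplies the noise required by part (ii).

\vskip .2cm
Section~\ref{s:prel} collects definitions and tools. Section~\ref{s:proofs} contains the proofs of Theorem~\ref{t:main} and Theorem~\ref{t:sine}, and Section~\ref{s:ex} gives examples.

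\section{Preliminaries}\label{s:prel}

\subsection{Finitary maps and extensions}
A \emph{process} is a stationary sequence indexed by $\Z$ with values in a Polish space. Sequence spaces carry the product topology. A measurable function of a process is \emph{finitary} if its restriction to some set of full measure is continuous. For finite alphabets this is the notion from the introduction. Finitary maps are preserved by countable products and by composition with finitary factor maps. If $g$ is real and finitary with $\PP(g=0)=0$, then $1_{\{g>0\}}$ is finitary. A \emph{finitary set} is a random set $S\subseteq\Z$ whose indicator process is a finitary factor, and $\dens S=\PP(0\in S)$.

An \emph{extension} $X\to W$ is a finitary factor map. We write $X\cong Y$ for an isomorphism that is finitary in both directions, and say it is \emph{over $W$} if it respects given maps to $W$. The letter $B$, with or without indices, denotes a finite-valued i.i.d.~process when it denotes a process, and $h$ denotes entropy. Splitting digits or intervals at each site gives $U\cong U^{\mathbb N}\cong B\times U$.

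\begin{defn}
An extension $X\to W$ is \emph{free} if $X\cong W\times B$ over $W$ for some $B$. It is \emph{stably free} if $X\times U\cong W\times U$ over $W$.
\end{defn}

Free extensions are stably free. A finite-valued aperiodic ergodic process has cylinder sets of arbitrarily small positive probability. Starting a new interval at each occurrence of such a cylinder cuts $\Z$ into finite intervals, which we call \emph{cells}. The cutting is finitary, and the cell of $0$ can be made to contain any given finite set with probability close to $1$.

We use the following special cases of results of Meyerovitch and Spinka.

\begin{theorem}[Theorems 3.1 and 3.2 of \cite{MS}]\label{t:ms}
\
\begin{itemize}
\item[(i)] Two i.i.d.~processes with countable alphabets and equal entropy are finitarily isomorphic.
\item[(ii)] Let $(W,Y)$ be a finite-valued process with $W$ aperiodic and ergodic. Suppose that $Y$ is $k$-dependent conditionally on $W$ for some $k$, and that the conditional law of each finite block of $Y$ is almost surely determined by a finite window of $W$. Then $(W,Y)\cong W\times B$ over $W$ for every $B$ with $h(B)=h(Y\,|\,W)$.
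\end{itemize}
\end{theorem}

\begin{lemma}\label{l:tower}
Let $W^0\leftarrow W^1\leftarrow\cdots$ be extensions with inverse limit $W^\infty=(W^n)_{n\ge0}$.
\begin{itemize}
\item[(i)] If each extension is stably free, then so is $W^\infty\to W^0$.
\item[(ii)] If $W^n\cong W^{n-1}\times B^n$ over $W^{n-1}$ for all $n$ and $\sum_n h(B^n)<\infty$, then $W^\infty\cong W^0\times B$ over $W^0$, where $h(B)=\sum_nh(B^n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Start from $(w^0,u^1,u^2,\ldots)$ and use the $n$-th isomorphism to replace $(w^{n-1},u^n)$ by $(w^n,\tilde u^n)$. This sends $W^0\times U^{\mathbb N}$ to $W^\infty\times U^{\mathbb N}$ finitarily, and $u^n$ is a finitary function of $(w^n,\tilde u^n)$.

(ii) We have $W^\infty\cong W^0\times\prod_nB^n$, and we may assume that no $B^n$ is constant. Let $\mathcal Q_0$ consist of the marked interval $[0,1]$. Obtain $\mathcal Q_n$ from $\mathcal Q_{n-1}$ by splitting its marked interval into finitely many intervals with $H(\mathcal Q_n|\mathcal Q_{n-1})=h(B^n)$, and mark a shortest new piece. Let $Q^n$ be the i.i.d.~process obtained by applying $\mathcal Q_n$ to $U$. By Theorem~\ref{t:ms}, $Q^1\cong B^1$ and $Q^n\cong Q^{n-1}\times B^n$ over $Q^{n-1}$. So $\prod_nB^n$ is isomorphic to the inverse limit of the $Q^n$. Almost every point eventually lies in an unmarked interval, which is never split again. Hence this limit is isomorphic to an i.i.d.~process with a countable alphabet and entropy $\sum_nh(B^n)$, and Theorem~\ref{t:ms}(i) applies.
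\end{proof}

\subsection{Conditioning determinantal processes}
Every operator $0\le J\le1$ on $\ell^2(E)$, with $E$ countable, defines a determinantal process as in \eqref{q:det}, and its complement has kernel $1-J$; see \cite[Section 2]{LS}. Conversely, a Hermitian kernel of a determinantal process satisfies $0\le J\le 1$, because all principal minors of $J$ and $1-J$ are probabilities. We write $e_x$ for the standard basis vectors and $P_T$ for the projection onto $\ell^2(T)$.

Fix $0<b\le\frac12$ and suppose that $bP_T\le P_TJP_T\le(1-b)P_T$. For $\eta\in\{0,1\}^E$ put
\begin{equation}\label{q:schur}
M=P_T\big(J-P_{\{\eta=0\}}\big)P_T+(1-P_T),\qquad J^{T,\eta}=J-JP_TM^{-1}P_TJ .
\end{equation}

\begin{lemma}\label{l:cond}
Let $X$ be determinantal with kernel $J$.
\begin{itemize}
\item[(i)] $\|M^{-1}\|\le1/b$, and $J^{T,\eta}$ is jointly continuous in $(J,T,\eta)$, where operators carry the strong topology.
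\item[(ii)] Given $X|_T$, the restriction of $X$ to $E\setminus T$ is determinantal with kernel $J^{T,X}$.
\item[(iii)] For $x\notin T$ the number $J^{T,\eta}(x,x)$ lies in $[0,1]$ and is non-increasing in $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $v=v_0+v_1$, where $v_0$ is the restriction of $v$ to $T\cap\{\eta=0\}$. Then
\[ \operatorname{Re}\langle Mv,v_1-v_0\rangle=\langle Mv_1,v_1\rangle-\langle Mv_0,v_0\rangle\ge b\|v\|^2 .\]
As $M$ is self-adjoint, $\|M^{-1}\|\le 1/b$. Inversion is strongly continuous when the inverses are uniformly bounded, which gives (i).

Let $T$ be finite and let $F$ be a finite set disjoint from $T$. By inclusion-exclusion, $\PP(X|_T=\eta|_T,\,F\subseteq X)$ is the minor of $J-P_{T\cap\{\eta=0\}}$ on $T\cup F$, multiplied by $(-1)^{|T\cap\{\eta=0\}|}$. So every pattern on $T$ has positive probability, and Schur's determinant formula gives (ii). For $y\in T$, the sites $x$ and $y$ have non-positive covariance given $X|_{T\setminus\{y\}}$, since the conditional process is determinantal. This gives (iii). For infinite $T$ use (i) and martingale convergence.
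\end{proof}

\subsection{Random operators}
A \emph{random operator} over a process $W$ is a measurable, essentially bounded function $A$ of $W$, with values in the operators on $\ell^2(\Z)$, that commutes with the shift. We write $\|A\|$ for the essential supremum of the norm, $\tau(A)=\EE A(0,0)$ and $\|A\|_2=\tau(A^*A)^{1/2}$. By stationarity $\tau$ is a trace.

Let $W$ be finite-valued. We call $A$ \emph{local} if for some $r$ the entry $A(x,y)$ vanishes for $|x-y|>r$ and is a function of $W_{x-r},\ldots,W_{x+r}$. Put
\[ N(A)=\inf\big\{\tau(H)^{1/2}\,:\,H\text{ is local and }A^*A\le H\big\}.\]
The inequality $(A+C)^*(A+C)\le(1+t)A^*A+(1+t^{-1})C^*C$ for $t>0$ shows that $N$ is a seminorm. Clearly $\|A\|_2\le N(A)\le\|A\|$. Let $\RR(W)$ be the closure of the local operators for $N$.

\begin{lemma}\label{l:R}
$\RR(W)$ is a norm-closed algebra on which $N=\|\cdot\|_2$. It contains $P_S$ for each finitary set $S$, and $K_f$ for each Riemann integrable $f$. Each of its elements is a finitary function of $W$ for the strong topology.
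\end{lemma}

\begin{proof}
The seminorms $N$ and $\|\cdot\|_2$ agree on local operators, hence on $\RR(W)$. We have $N(CA)\le\|C\|N(A)$ for all $C$. For local $C$ also $N(AC)\le\|C\|N(A)$, because $\tau(C^*HC)\le\|C\|^2\tau(H)$. Therefore
\[ N(A_1A_2-C_1C_2)\le\|A_1\|N(A_2-C_2)+\|C_2\|N(A_1-C_1)\]
for local $C_1,C_2$. Choosing first $C_2$ and then $C_1$ shows that $\RR(W)$ is an algebra.

A finitary set lies almost surely between two sets that are block factors of $W$ and have nearly the same density, so $P_S\in\RR(W)$. For Riemann integrable $f$ there are trigonometric polynomials $g_1,g_2$ with $|f-g_1|^2\le g_2$ and $\int g_2$ arbitrarily small, so $K_f\in\RR(W)$.

Finally, for $A\in\RR(W)$ choose local $C_n,H_n$ with $(A-C_n)^*(A-C_n)\le H_n$ and $\tau(H_n)\le2^{-n}$. Almost surely $\|(A-C_n)e_x\|^2\le H_n(x,x)\to0$ for all $x$. Since $C_ne_x$ and $H_n(x,x)$ are locally constant, $Ae_x$ is continuous on the set where this holds.
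\end{proof}

In particular $\RR(W)$ contains all continuous functions of its self-adjoint elements, including their bounded inverses. Our last tool is the paving theorem. The earlier restricted invertibility theory of Bourgain and Tzafriri \cite{BT} would also be enough.

\begin{theorem}[Theorem 6.1 of \cite{MSS}]\label{t:paving}
For each $\varepsilon>0$ there is an $R$ such that the index set of any finite Hermitian matrix $H$ with zero diagonal splits into $R$ classes on which the principal submatrices have norm at most $\varepsilon\|H\|$.
\end{theorem}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Invertible sampling}
We produce a process one site at a time from uniform variables, keeping the unused part of each variable as in the interval algorithm \cite{HH}. To see that the procedure is finitary we bound it from both sides, as in exact sampling for anti-monotone systems \cite{HN}.

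\begin{prop}\label{p:sample}
Let $(W,Y)$ be a finite-valued process with $Y$ taking values in $\{0,1\}$. Then $(W,Y)\to W$ is stably free in each of the following cases.
\begin{itemize}
\item[(a)] We have $\PP(Y_x=1\,|\,W,(Y_y)_{y<x})=q_x(W,Y)$, where $q$ commutes with the shift, takes values in $[0,1]$, is continuous on $\Omega_0\times\{0,1\}^\Z$ for some set $\Omega_0$ of full measure, and satisfies
\[ |q_x(W,\eta)-q_x(W,\eta')|\le\sum_{y<x}\delta(x-y)|\eta_y-\eta'_y|,\qquad\sum_s\delta(s)<\tfrac12 .\]
\item[(b)] Given $W$, the process $Y$ is determinantal with a kernel $J\in\RR(W)$, and $bP_S\le J\le(1-b)P_S$ for a finitary set $S$ and some $b>0$.
\end{itemize}
\end{prop}

\begin{proof}
In case (a) let $\prec$ be the usual order of $\Z$. In case (b) adjoin to $W$ an independent i.i.d.~process $t$ of exponential variables with mean $1$. This is harmless, since $t\times U\cong U$. Let $y\prec x$ if $t_y<t_x$, and put $q_x(W,\eta)=J^{T_x,\eta}(x,x)$ with $T_x=\{y\in S:y\prec x\}$. We now drop $W$ from the notation. By Lemmas~\ref{l:cond} and~\ref{l:R}, in both cases $q_x(\eta)$ depends only on the $\eta_y$ with $y\prec x$, has the continuity stated in (a), and $q_x(Y)$ is the conditional probability of $Y_x=1$ given $W$ and the earlier sites.

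Let $U'$ be an independent copy of $U$ and define
\[ U_x=\begin{cases} q_x(Y)U'_x,&\text{if }Y_x=1,\\ q_x(Y)+(1-q_x(Y))U'_x,&\text{if }Y_x=0.\end{cases}\]
Given $W$ and $(Y_y,U'_y)_{y\prec x}$ the variable $U_x$ is uniform. So $(U_x)$ is i.i.d.~uniform and independent of $W$. Moreover $Y=\Psi(Y)$ almost surely, where $\Psi(\eta)_x=1_{\{U_x<q_x(\eta)\}}$. The map $(W,Y,U')\mapsto(W,U)$ is finitary. It has a finitary inverse as soon as $Y$ is a finitary function of $(W,U)$, and it remains to prove this.

Put $\eta^0\equiv0$ and $\eta^{n+1}=\Psi(\eta^n)$. By induction $q_x(\eta^n)$ depends only on $W$ and the $U_y$ with $y\prec x$. It therefore differs from $U_x$ almost surely, and each $\eta^n$ is finitary.

In case (a) let $D_0=\Z$ and
\[ D_{n+1}=\Big\{x\,:\,|U_x-q_x(\eta^n)|\le\sum_{y<x}\delta(x-y)1_{D_n}(y)\Big\}.\]
These sets are finitary for the same reason, and by induction $Y=\eta^n$ outside $D_n$. Since $\dens D_{n+1}\le2\sum_s\delta(s)\cdot\dens D_n$, the densities tend to $0$. So $Y$ is finitary.

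In case (b) the map $\Psi$ reverses order by Lemma~\ref{l:cond}(iii), so $Y$ lies between $\eta^n$ and $\eta^{n+1}$ for each $n$. It suffices to show that $u_n(s)=\PP(\eta^n_0\ne\eta_0^{n+1},\,t_0<s)$ tends to $0$ for every $s$. Let $T=\{y\in S:t_y<s\}$ and $D=T\cap\{\eta^n\ne\eta^{n+1}\}$, and let $M,M'$ be the operators \eqref{q:schur} for $\eta^n,\eta^{n+1}$. Then $M-M'=\pm P_D$. By the resolvent identity the number $\Delta(s)=|J^{T,\eta^n}(0,0)-J^{T,\eta^{n+1}}(0,0)|$ satisfies
\[ \Delta(s)\le\|P_DM^{-1}P_TJe_0\|\,\|P_D(M')^{-1}P_TJe_0\| .\]
For any random operator $A$ we have $\EE\|P_DAe_0\|^2=\tau(P_DAA^*P_D)\le\|A\|^2\dens D$. Hence $\EE\Delta(s)\le b^{-2}u_n(s)$.

On $\{t_0\ge s\}$ the number $\Delta(s)$ does not depend on $(t_0,U_0)$. If $t_0=s$, it is the conditional probability that $\eta^{n+1}_0\ne\eta^{n+2}_0$. The density of $t_0$ at $s$ equals $\PP(t_0\ge s)$, so
\[ u_{n+1}(s')=\int_0^{s'}\EE\big[1_{\{t_0\ge s\}}\Delta(s)\big]\,ds\le b^{-2}\int_0^{s'}u_n(s)\,ds .\]
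It follows that $u_n(s)\le(s/b^2)^n/n!$, which finishes the proof.
\end{proof}

\subsection{Riemann integrable symbols}
The next lemma provides the sets on which we observe the process.

\begin{lemma}\label{l:select}
For each $a\in(0,1]$ there is a $c(a)>0$ with the following property. Let $W$ be finite-valued, aperiodic and ergodic, and let $Q\in\RR(W)$ satisfy $0\le Q\le1$ and $\tau(Q)\ge a$. Then there is a finitary set $S$ with $\dens S\ge c(a)$ and $P_SQP_S\ge\frac a4P_S$.
\end{lemma}

\begin{proof}
Put $\varepsilon=a/16$ and choose a self-adjoint local $C_0$ with $\|Q-C_0\|_2<\varepsilon$. Let $C$ be obtained from $C_0$ by truncating its spectrum to $[0,1]$. Writing $(\cdot)_\pm$ for positive and negative parts, we have
\[ \tau\big((C_0-C)(C-Q)\big)=\tau\big((C_0-1)_+(1-Q)\big)+\tau\big((C_0)_-Q\big)\ge0 ,\]
so $\|Q-C\|_2<\varepsilon$. By Lemma~\ref{l:R} there is a local $H$ with $(Q-C)^2\le H$ and $\tau(H)<\varepsilon^2$. The function $\psi(t)=\sqrt t/(1+\sqrt t)$ is operator monotone and $\|Q-C\|\le1$, so
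\[ |Q-C|\le2\psi\big((Q-C)^2\big)\le2\psi(H).\]
Thus $L_0=C-2\psi(H)$ satisfies $-2\le L_0\le Q$ and $\tau(L_0)\ge a-3\varepsilon$. It is a norm limit of self-adjoint local operators. We can therefore choose a local $L$ with $-3\le L\le Q$ and $\tau(L)\ge3a/4$.

The set $V=\{x:L(x,x)\ge a/2\}$ has density at least $a/4$. Suppose that $L(x,y)=0$ for $|x-y|>r$. Cut $\Z$ into cells and delete the first $r$ sites of each cell, taking the cuts so rare that the deleted set has density at most $a/8$. On the remaining sites of $V$ the operator $L$ is block diagonal, and its off-diagonal part has norm at most $6$. By Theorem~\ref{t:paving}, each block has a subset containing at least a fraction $1/R$ of its sites on which the off-diagonal part has norm at most $a/4$. Here $R$ depends only on $a$. Take the lexicographically first such subset in each block and let $S$ be their union. Then $\dens S\ge a/(8R)$ and $P_SQP_S\ge P_SLP_S\ge\frac a4P_S$.
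\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Let $W^0$ be a process of fair coins independent of $X$. We construct finite-valued processes $W^{k+1}=(W^k,Y^k)$ such that, given $W^k$, the process $X$ is determinantal with a kernel in $\RR(W^k)$. For each $k$ the set $Y^k$ will be contained in $X$ almost surely, or be disjoint from $X$ almost surely. The claim on the kernel holds for $k=0$ by Lemma~\ref{l:R}. Each $W^k$ will be stably free over $W^0$, hence aperiodic and ergodic.

Suppose that $W^k$ has been constructed, with conditional kernel $K$. Let $V$ be the complement of $Y^0\cup\cdots\cup Y^{k-1}$ and put $v_k=\dens V$. If $v_k=0$ we take $Y^k=\emptyset$. Otherwise let $a$ be the largest power of $\frac12$ with $a\le v_k/2$. One of $P_VKP_V$ and $P_V(1-K)P_V$ has trace at least $a$. Assume that it is the first; in the other case we apply what follows to the complement of $X$. Lemma~\ref{l:select} gives a finitary set $S\subseteq V$ with $\dens S\ge c(a)$ and $P_SKP_S\ge\frac a4P_S$. Let $Y=Y^k$ be obtained from $X\cap S$ by keeping each point with probability $\frac12$, using new independent coins.

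Given $W^k$, the set $Y$ is determinantal with kernel $\frac12P_SKP_S$. By Proposition~\ref{p:sample}(b) the extension $W^{k+1}\to W^k$ is stably free. Also
\begin{equation}\label{q:gain}
v_k-v_{k+1}=\dens Y\ge\tfrac a8\,c(a).
\end{equation}

To find the new kernel, regard $(X\setminus Y,Y)$ as a subset of the disjoint union of $\Z$ and a second copy of $S$. Let $\iota$ be the isometry that sends $e_x$ to $(e_x+e_{x'})/\sqrt2$ for $x\in S$ with copy $x'$, and fixes the other $e_x$. Comparing inclusion probabilities shows that, given $W^k$, this subset is determinantal with kernel $\iota K\iota^*$. Apply Lemma~\ref{l:cond} with $T$ the second copy of $S$. We find that, given $W^{k+1}$, the set $X\setminus Y$ is determinantal with kernel
\[ K''=G\big(K-\tfrac12KP_SM^{-1}P_SK\big)G,\]
where $G=1-(1-2^{-1/2})P_S$ and $M=P_S(\frac12K-P_{S\setminus Y})P_S+(1-P_S)$. The operator $M$ is self-adjoint with $\|M^{-1}\|\le8/a$, so $K''\in\RR(W^{k+1})$. As $K''\ge0$ and its diagonal vanishes on $Y$, its rows and columns vanish on $Y$. Hence the conditional kernel of $X$ is $K''+P_Y\in\RR(W^{k+1})$, which completes the induction.

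By \eqref{q:gain} we have $v_k\to0$. So $X$ is a finitary factor of the inverse limit $W^\infty$, that is, $(X,W^\infty)\cong W^\infty$. Lemma~\ref{l:tower}(i) gives $W^\infty\times U\cong W^0\times U\cong U$. On the other hand, given $(X,W^k)$ the set $Y^k$ consists of independent fair coins on a finitary set. So $(X,W^{k+1})\to(X,W^k)$ is stably free by Proposition~\ref{p:sample}(a) with $\delta=0$. The same lemma now gives $(X,W^\infty)\times U\cong X\times W^0\times U\cong X\times U$.
\end{proof}

\subsection{Absorbing the noise}
We approximate a factor by a partial process, a device that is also central in \cite{MS}. The point of the next lemma is that the approximation can be split off from the noise.

\begin{lemma}\label{l:approx}
Let $A$ be finite-valued, aperiodic and ergodic, and let $\Omega\cong A\times U$ over $A$. Let $E$ be a finite-valued finitary factor of $\Omega$ and let $\varepsilon>0$. There is a finitary factor $\tilde E$ of $\Omega$ with $\tilde E_n\in\{E_n,\star\}$ and $\PP(\tilde E_0=\star)<\varepsilon$, such that $A'=(A,\tilde E)$ is free over $A$ and $\Omega\cong A'\times U$ over $A'$.
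\end{lemma}

\begin{proof}
For large $r$, with probability more than $1-\varepsilon/2$ the symbol $E_n$ is almost surely determined by $A_{n-r},\ldots,A_{n+r}$ and the first $r$ binary digits of $U_{n-r},\ldots,U_{n+r}$. Use $A$ to cut $\Z$ into cells so that $[-r,r]$ lies in a single cell with probability more than $1-\varepsilon/2$. Put $\tilde E_n=E_n$ if $E_n$ is determined in this way and $[n-r,n+r]$ lies in a single cell, and $\tilde E_n=\star$ otherwise. Theorem~\ref{t:ms}(ii) shows that $A'\to A$ is free.

Given $A'$, the restrictions of $U$ to the cells $I$ are independent. Each is uniform on a union of $m$ dyadic cubes of side $2^{-r}$ in $[0,1]^I$, and these cubes are a finitary function of $A'$. Number them $j=0,\ldots,m-1$ lexicographically. Send the point with rescaled coordinates $(v_1,v_2,\ldots)$ in cube $j$ to $((j+v_1)/m,v_2,\ldots)$. Doing this in every cell gives the isomorphism $\Omega\cong A'\times U$.
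\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
By Theorem~\ref{t:ms}(i), $B$ is isomorphic to a product of two non-constant i.i.d.~processes. Adjoining the first one to both $X$ and $W$, we may assume that $W$, and hence $X$, is aperiodic. Let $\Omega=W\times U\cong X\times U$. Choose $\varepsilon_n\in(0,\frac12)$ with $2\sum_nH(\varepsilon_n)<h(B)$, where $H$ is the binary entropy function.

Put $A^0=W$ and $C^0=X$. Obtain $A^{n+1}$ from $A^n$ by Lemma~\ref{l:approx} with $E=C^n$ and $\varepsilon=\varepsilon_n$. Then obtain $C^{n+1}$ from $C^n$ by the same lemma with $E=A^{n+1}$. Each process contains its predecessor as a coordinate. So for $n\ge m$ the symbol $C^m_0$ can be read from $A_0^{n+1}$, and $A^m_0$ from $C^{n+1}_0$, each with probability more than $1-\varepsilon_n$. It follows that the inverse limits $A^\infty$ and $C^\infty$ are finitary functions of each other, so $A^\infty\cong C^\infty$ over $W$.

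Each $\tilde E$ is determined by $E$ and the positions of its stars. Hence
\[ h(A^n,C^n)\le h(X)+2\sum_jH(\varepsilon_j)\qquad\text{for all }n.\]
By Lemma~\ref{l:tower}(ii) we get $A^\infty\cong W\times B'$ over $W$ and $C^\infty\cong X\times B''$ over $X$, with $h(B'')<h(B)$. By Theorem~\ref{t:ms}(i) we can write $B\cong B''\times B'''$. Then $X\times B\cong W\times B'\times B'''$ over $W$.
\end{proof}

\subsection{The sine process}
Let $X$ be the sine process of density $\rho$. For an integer $L\ge2$ consider the words
\[ w_0=1^L\,0^L\,10001\,0^L,\qquad w_1=1^L\,0^L\,01010\,0^L .\]
The five symbols between the two blocks $0^L$ form the \emph{core}. We call $i\in\Z$ a \emph{switch} of a configuration if $w_0$ or $w_1$ occurs with its core centred at $i$, and we call the index $\beta_i\in\{0,1\}$ of that word its \emph{state}. No two occurrences of these words overlap, because both start with $1^L$ and every later $1$ is followed by a $0$. Changing states therefore does not change the set of switches.

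Let $X^0$ be $X$ with all states set to $0$. Switches occur because $X$ has full support \cite[Section 4]{LS}. So $X^0$ is a non-constant factor of a mixing process, and it is aperiodic and ergodic.

The formula for the odds of a switch in the next proof is a special case of Bufetov's description of the quasi-symmetries of the sine process \cite{Buf}. We give a direct derivation.

\begin{lemma}\label{l:switch}
If $L$ is large, then for each configuration $x$, each set $V$ of its switches and each $i\in V$ there is a number $p_i(x,V)\in[\frac15,\frac14]$ such that the following hold.
\begin{itemize}
\item[(i)] $p$ commutes with the shift, is continuous in $(x,V)$ and does not depend on the states in $V$.
\item[(ii)] If $x$ and $x'$ differ only in their states, then $|p_i(x,V)-p_i(x',V)|\le\sum_j\delta(i-j)|\beta_j-\beta'_j|$, for a fixed function $\delta\ge0$ with $\sum_s\delta(s)<\frac15$.
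\item[(iii)] If $V$ is a function of $X^0$, then $\PP(\beta_i=1\,|\,X^0,(\beta_j)_{j\notin V})=p_i(X,V)$ on $\{i\in V\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the determinantal process on $\Z/N\Z$ with kernel $N^{-1}\sum_{k=0}^{m-1}e^{2\pi\mathrm ik(x-y)/N}$, where $m=\lfloor\rho N\rfloor$. It converges in law to $X$ as $N\to\infty$. By the Vandermonde formula it gives a set of $m$ points a probability proportional to the product of $\sin^2(\pi(x-y)/N)$ over all its pairs. Put $s_y=\sin^2(\pi y/N)$. Moving two particles from $\pm2$ to $\pm1$ multiplies the probability by
\[ \frac{s_2}{s_4}\prod_y\Big(\frac{s_y-s_1}{s_y-s_2}\Big)^2,\]
where $y\in(-N/2,N/2]$ runs over the other particles. The factors are $1+O(y^{-2})$ uniformly in $N$. So on configurations with a switch at $0$ this expression converges uniformly to the continuous function
\[ \lambda(x)=\frac14\prod_{y\in x,\ |y|>2}\Big(\frac{y^2-1}{y^2-4}\Big)^2 .\]
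We may therefore pass to the limit against local test functions. Given that $0$ is a switch of $X$, and given $X$ outside its core, the probability of $\beta_0=1$ is $\gamma=\lambda/(1+\lambda)$.

All particles in the product have $|y|>L$. So for large $L$ we have $\lambda\in[\frac14,\frac13]$ and $\gamma\in[\frac15,\frac14]$. Moreover, $\log\lambda$ is an affine function of the other states. The coefficient of $\beta_s$ is an even function of $s$ of size $O(s^{-2})$, and switches are more than $3L$ apart. Given $X^0$, the states thus form a Gibbs measure for an absolutely summable pair potential. Its Dobrushin coefficients are bounded by $c(i-j)$, where $c(s)=Cs^{-2}1_{\{|s|>3L\}}$ for an absolute constant $C$. Take $L$ so large that $\sum_sc(s)<\frac16$.

By Dobrushin's uniqueness theorem \cite[Theorems 1.33 and 8.7]{Geo}, there is exactly one law $\mu_{x,V}$ for the states in $V$ that has the above single-site conditional probabilities when all other symbols are those of $x$. Put $p_i(x,V)=\mu_{x,V}(\beta_i=1)$. Uniqueness gives (iii). It also gives (i), since the single-site equations pass to weak limits. Dobrushin's comparison theorem \cite[Theorem 8.20]{Geo} gives (ii) with $\delta=\sum_{n\ge1}c^{*n}$.
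\end{proof}

Fix such an $L$. We now extract exactly independent coins from the switches.

\begin{prop}\label{p:chain}
There are extensions of finite-valued processes
\[ X^0\leftarrow A^1\leftarrow X^1\leftarrow A^2\leftarrow X^2\leftarrow\cdots\]
with inverse limit isomorphic to $X$ over $X^0$, such that for each $k\ge1$:
\begin{itemize}
\item[(i)] $A^k\cong X^{k-1}\times B^k$ over $X^{k-1}$, with $B^k$ non-constant;
\item[(ii)] $X^k\to A^k$ is stably free.
\end{itemize}
\end{prop}

\begin{proof}
We first partition the switches into finitary sets $\mathcal P_{k,n}$, for $k\ge1$ and $n\ge0$, that are determined by $X^0$ and satisfy $\dens\mathcal P_{k,n}\ge\alpha_k(9/10)^n$ with $\alpha_k>0$. To do so, choose the $\alpha_k$ so that the numbers $2\alpha_k(9/10)^n$ add up to the density of the switches, and enumerate these numbers. The law of $X^0$ has no atoms. So we can successively choose disjoint finite unions of cylinders inside the event that $0$ is a switch, keeping the total measure as close as we like to the corresponding partial sum. This gives the required sets.

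Let $X^k$ consist of $X^0$ and the states in all $\mathcal P_{j,n}$ with $j\le k$. The inverse limit of the $X^k$ is isomorphic to $X$. From now on fix $k$ and write $\mathcal P_n=\mathcal P_{k,n}$ and $\alpha=\alpha_k$.

We reveal the new states in rounds $n=0,1,\ldots$, going through $\mathcal P_n$ from left to right in round $n$. Let $\mathcal G_n$ be generated by $X^{k-1}$ and the rounds before $n$. Let $\mathcal G_{n,i}$ be generated by $\mathcal G_n$ and the states in $\mathcal P_n\cap(-\infty,i)$. For $i\in\mathcal P_n$ the probability $p_i=\PP(\beta_i=1|\mathcal G_{n,i})$ is given by Lemma~\ref{l:switch}.

Choose a finitary set $\mathcal E$, determined by $X^0$, with $0<\dens\mathcal E\le\alpha$. Each $u\in\mathcal E$ carries a number $r_u$, initially $\frac12$, and is called \emph{active} while $0<r_u<1$. Suppose that at the start of round $n$ the active set and the numbers $r_u$ are finitary functions of the data revealed so far, and that the active set has density at most $\alpha(9/10)^n$. Use $X^0$ to cut $\Z$ into cells. In each cell pair the active points with the points of $\mathcal P_n$, in order from the left, for as long as this is possible. By the ergodic theorem we can take the cells so long that the paired active points have at least half the density of the active set.

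Choose $\theta\in[\frac25,\frac35]$ that is not an atom of the law of $r_0$ on $\{0\in\mathcal E\}$, and put $m_u=1_{\{r_u>\theta\}}$. If $u$ is paired with $i$, then on revealing $\beta_i$ we make the replacement
\begin{equation}\label{q:update}
r_u\mapsto\begin{cases}m_u,&\text{if }\beta_i=1,\\[1mm] \dfrac{r_u-p_im_u}{1-p_i},&\text{if }\beta_i=0.\end{cases}
\end{equation}
Since $p_i\le\frac14$, the second value lies in $(0,1)$. So $u$ becomes inactive exactly when $\beta_i=1$, which has conditional probability at least $\frac15$. The hypotheses therefore hold at the start of round $n+1$. Almost surely each $u$ becomes inactive at some round, and we let $Z_u$ be the final value of $r_u$. Then $Z$, with a blank symbol outside $\mathcal E$, is a finitary factor of $X^k$. Put $A^k=(X^{k-1},Z)$.

Write $\pi(r,1)=r$ and $\pi(r,0)=1-r$. The step \eqref{q:update} preserves the conditional mean of $r_u$ and leaves all other numbers unchanged. For a finite $F\subseteq\mathcal E$ and $z\in\{0,1\}^F$, the product $\prod_{u\in F}\pi(r_u,z_u)$ is therefore a bounded martingale for the $\mathcal G_{n,i}$, ordered first by $n$ and then by $i$. It changes only finitely often in each round, so this remains true from one round to the next. It converges to $1_{\{Z|_F=z\}}$. Hence at every moment, given what has been revealed, the $Z_u$ are independent with means equal to the current $r_u$. In particular they are independent fair coins given $X^{k-1}$, and Theorem~\ref{t:ms}(ii) yields (i).

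The same description and Bayes' rule show that for $i\in\mathcal P_n$,
\[ \PP(\beta_i=1\,|\,\mathcal G_{n,i},Z)=\begin{cases}p_i\,1_{\{Z_u=m_u\}}/\pi(r_u,m_u),&\text{if $i$ is paired with $u$},\\ p_i,&\text{if $i$ is not paired},\end{cases}\]
where $r_u$ is the value at the start of the round. The pairing and the numbers $r_u,m_u$ are finitary functions of $X^{k-1}$ and the earlier rounds, and $\pi(r_u,m_u)\ge\frac25$. By Lemma~\ref{l:switch}, Proposition~\ref{p:sample}(a) applies to the states in $\mathcal P_n$ with the function $\frac52\delta$. So adjoining round $n$ to $A^k$ and the earlier rounds is a stably free extension. The inverse limit over all rounds is isomorphic to $X^k$, and Lemma~\ref{l:tower}(i) gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sine}]
All extensions in Proposition~\ref{p:chain} are stably free, so $X\to X^0$ is stably free by Lemma~\ref{l:tower}(i). Together with Theorem~\ref{t:main}(i) this gives $X^0\times U\cong X\times U\cong U$. By Theorem~\ref{t:main}(ii) the process $A^1\cong X^0\times B^1$ is finitarily isomorphic to a finite-valued i.i.d.~process. For $k\ge1$ the extension $X^k\to A^k$ is stably free and $A^{k+1}\cong X^k\times B^{k+1}$ over $X^k$. So $A^{k+1}\to A^k$ is free, again by Theorem~\ref{t:main}(ii). The inverse limit of the $A^k$ is isomorphic to $X$, and $h(A^k)\le h(X)\le\log2$ for all $k$. Lemma~\ref{l:tower}(ii) now yields the theorem.
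\end{proof}

\section{Examples involving well-known determinantal processes}\label{s:ex}

\begin{ex}[Tilings and partitions]
In the uniform lozenge tiling of the plane, the edges along a column form the sine process of density $\frac13$. The zig-zag process of the uniform domino tiling is the sine process of density $\frac12$; see \cite[Section 1]{LS} for both. Sine processes also describe Plancherel partitions in the bulk \cite{BOO}. By Theorem~\ref{t:sine} and \cite{KS1,KS2}, each of these processes is finitarily isomorphic to every finite-valued i.i.d.~process, and to every mixing finite Markov chain, of the same entropy. In particular, entropy classifies the discrete sine processes up to finitary isomorphism.
\end{ex}

\begin{ex}[Spanning trees and several bands]
The edges of the uniform spanning tree of $\Z^2$ that lie on an axis form the determinantal process with symbol
\[ f(\theta)=\frac{\sin\pi\theta}{\sqrt{1+\sin^2\pi\theta}},\qquad 0\le\theta\le1,\]
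see \cite[Section 1]{LS}. Theorem~\ref{t:noise} applies to it. It also applies to the indicator of any set whose boundary has measure zero, such as a finite union of arcs.
\end{ex}

\begin{ex}[A fat Cantor set]\label{x:cantor}
Let $f$ be the indicator of a closed nowhere dense set of positive measure. Suppose that the conclusion of Theorem~\ref{t:noise} held for the corresponding process $X$. Then $X$ would be a finitary factor of a finite-valued i.i.d.~process, so some cylinder of length $r$ and probability $c>0$ would force $X_0=1$. By independence,
\[ \PP(X_0=X_r=\cdots=X_{(n-1)r}=1)\ge c^n\qquad\text{for all }n.\]
The left-hand side is the $n\times n$ Toeplitz determinant of $\theta\mapsto\frac1r\sum_{j=0}^{r-1}f((\theta+j)/r)$. This function vanishes on an interval, so by Szeg\H{o}'s theorem the $n$-th root of the determinant tends to $0$. This is a contradiction, so Theorem~\ref{t:noise} does not extend to all measurable symbols.
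\end{ex}

\end{document}
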